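\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}^s_\infty}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\essliminf}{ess\,lim\,inf}

\begin{document}

\title{On bilateral obstacle problems with unbounded ingredients in domains with thin complements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
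Global equi-continuity and existence are proved for $L^p$-viscosity solutions of bilateral obstacle problems when the complement of the domain is thick only with respect to a Hausdorff content of dimension less than $n$. The first order coefficient is allowed to be in $L^n$. For ellipticity ratio $K$, the critical dimension is shown to be $2(K-1)/(K+1)$ in the plane. In $\R^n$, it is shown to be $n-(2n(n-1)^n+o(1))K^{1-n}$ as $K\to\infty$.
\end{abstract}

\section{Introduction}

Let $\Om\subset\R^n$, $n\ge2$, be a bounded domain. We study the bilateral obstacle problem
\begin{equation}\label{eq}
\min\{\max\{F(x,Du,D^2u)-f,\,u-\psi\},\,u-\varphi\}=0\quad\text{in }\Om
\end{equation}
together with the boundary condition
\begin{equation}\label{BC}
u=g\quad\text{on }\partial\Om .
\end{equation}
The operator $F$ is measurable in $x$ and uniformly elliptic with constants $0<\lambda\le\Lambda$. Its Lipschitz constant in $Du$ is a function $\mu\in L^q(\Om)$, while $f\in L^p(\Om)$, and $\varphi,\psi,g$ are continuous. We write
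$$
K:=\Lambda/\lambda .
$$

For operators in divergence form, the continuity of solutions of two-obstacle problems was analysed by Dal Maso--Mosco--Vivaldi \cite{DMV}. For fully nonlinear operators, we refer to Duque \cite{D} for interior estimates and to Lee--Park \cite{LP} for regular obstacles. Our starting point is the paper of Koike--Tateyama \cite{KT}. For $q>n$, they proved global equi-continuity and H\"older estimates under the condition
\begin{equation}\label{density}
|B_r(x)\setminus\Om|\ge\Theta_0r^n\quad\text{for }x\in\partial\Om,\ 0<r<R_0 .
\end{equation}
They also proved existence under the stronger uniform exterior cone condition.

Even without obstacles, few geometric conditions of lower dimension are available in place of \eqref{density}. Landis \cite{La} estimated supersolutions from below by a Riesz capacity. His method reaches sets of dimension greater than $(n-1)K-1$, and hence gives nothing once this number is at least $n$. There are Wiener tests due to Bauman \cite{Ba} for linear operators and to Lee--Lee \cite{LL} for homogeneous operators $F(D^2u)$. These use a capacity defined by the operator itself, so that one still has to find out which sets have positive capacity. Concerning the critical case $\mu\in L^n$ for equations without obstacles, we refer to \cite{Saf,Kr,KS2,Sw}.

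Our purpose is to find how far the dimension in \eqref{density} can be lowered. With the Hausdorff content
$$
\HH(E):=\inf\Big\{\sum_i r_i^s\ \Big|\ E\subset\bigcup_iB_{r_i}(x_i)\Big\},\qquad 0<s\le n,
$$
we consider domains for which there are $\Theta_0,R_0\in(0,1]$ such that
\begin{equation}\label{thick}
\HH(B_r(x)\setminus\Om)\ge\Theta_0r^s\quad\text{for }x\in\partial\Om,\ 0<r<R_0 .
\end{equation}
This is \eqref{density} when $s=n$, and it becomes weaker as $s$ decreases. For $s<n$ it allows, for instance, a ball from which a Cantor set of measure zero has been removed.

We prove the global estimates and existence under \eqref{thick} for all $s>n-2\e_*$, where $\e_*=\e_*(n,K)>0$ is explicit. We also allow $\mu\in L^n$. The number $n-2\e_*$ is always less than $n$, and it is less than Landis' exponent whenever $K>1$. Counterexamples then show that the critical dimension $s_*$ satisfies
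$$
s_*=\frac{2(K-1)}{K+1}\quad(n=2),\qquad s_*=\frac{3(2K-1)}{2K+1}\quad(n=3,\ K\le4),
$$
and
$$
\lim_{K\to\infty}K^{n-1}(n-s_*)=2n(n-1)^n\quad\text{for every }n\ge2 .
$$
For the remaining pairs $(n,K)$ with $K>1$ we obtain only upper and lower bounds on $s_*$. We do not decide the case $s=s_*$.

The main step is a bound on the dimension of sets where a supersolution is infinite. We derive it from a one-sided Hessian estimate of the type introduced by Lin \cite{Lin}. For such estimates, Armstrong--Silvestre--Smart \cite{ASS} conjectured the exponent $2/(K+1)$, Mooney \cite{Mo} obtained an exponent of order $K^{1-n}$, and Nascimento--Teixeira \cite{NT} gave the upper bound $n/(1+(n-1)K)$. We use the sliding paraboloids of \cite{Sav,Mo} and integrate the resulting inequality over all openings. The function being integrated is the truncated determinant of \v{S}ver\'ak \cite{Sv}. In the plane this yields the exponent of \cite{ASS}. The Hessian estimate is only a tool here, and we claim no priority for it. The truncation of solutions at the levels of the obstacles is taken from \cite{KT}. Our Cantor sets are modelled on Astala's examples \cite{As}, and for large $K$ we combine them with staircase laminates in the sense of \cite{Fa,CFM}.

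Section 2 contains the hypotheses, some basic tools and the statements of the results. The global estimate is proved in Section 3 and existence in Section 4. The counterexamples are constructed in Section 5.

\section{Preliminaries and main results}

We write $B_r(x)$ for open balls, $B_r:=B_r(0)$, $a\vee b:=\max\{a,b\}$ and $a\wedge b:=\min\{a,b\}$. On the space $S^n$ of symmetric matrices, the Pucci operators are
$$
\PP^+(X):=\Lambda\tr X^--\lambda\tr X^+,\qquad \PP^-(X):=-\PP^+(-X).
$$

\begin{dfn}[cf.\ \cite{CCKS}]
An upper semicontinuous function $u$ is an $L^p$-viscosity subsolution of $G(x,u,Du,D^2u)=0$ if
$$
\essliminf_{x\to y}G(x,u(x),D\eta(x),D^2\eta(x))\le0
$$
whenever $\eta\in W^{2,p}_{loc}$ and $u-\eta$ has a local maximum at $y$. Lower semicontinuous supersolutions are defined symmetrically. A solution is a continuous function with both properties.
\end{dfn}

We usually omit the words ``$L^p$-viscosity''. When only $C^2$ test functions are used, we say ``$C$-viscosity''.

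Let $p_0\in[n/2,n)$ be the exponent of Escauriaza \cite{Es}. Our hypotheses are
\begin{equation}\label{Apq}
p_0<p\le q<\infty,\quad q\ge n,\quad (p,q)\ne(n,n),\quad f\in L^p(\Om),\quad 0\le\mu\in L^q(\Om),
\end{equation}
\begin{equation}\label{AF}
\left\{\begin{array}{l}
F\text{ is measurable},\quad F(x,0,O)=0,\\
F(x,\xi,X)-F(x,\xi',Y)\le\PP^+(X-Y)+\mu(x)|\xi-\xi'|
\end{array}\right.
\end{equation}
for $x\in\Om$, $\xi,\xi'\in\R^n$, $X,Y\in S^n$, and
\begin{equation}\label{Adata}
\varphi,\psi\in C(\ol\Om),\quad g\in C(\partial\Om),\quad\varphi\le\psi\text{ in }\Om,\quad\varphi\le g\le\psi\text{ on }\partial\Om .
\end{equation}
We extend $f$ and $\mu$ by zero outside $\Om$, and set
$$
F[\eta]:=F(x,D\eta,D^2\eta),\qquad \LL^\pm\eta:=\PP^\pm(D^2\eta)\pm\mu|D\eta| .
$$
Then
$$
\LL^-(\eta-\eta')\le F[\eta]-F[\eta']\le\LL^+(\eta-\eta'),
$$
and the operators $\LL^\pm$ themselves satisfy \eqref{AF}. For a ball $B$ of radius $r$, put
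$$
[\mu]_B:=r^{1-n/q}\|\mu\|_{L^q(B)} .
$$
This quantity is invariant under the natural rescaling of the equation and increases with $B$. It tends to $0$ as $r\to0$, uniformly in the centre, also when $q=n$.

Solutions of \eqref{eq} lie between the obstacles, as one sees by testing with paraboloids (\cite[Proposition 2.9]{KT}). Hence $u\in C(\Om)$ solves \eqref{eq} if and only if $\varphi\le u\le\psi$, and $u$ is a subsolution of $F[u]=f$ in $\{u>\varphi\}$ and a supersolution in $\{u<\psi\}$.

\subsection{Basic properties}

We quote three facts about Pucci operators. For (a) and (b), see \cite{Es} and \cite{CCKS}, in particular Corollary 3.10 of the latter. In (c), the solvability and the upper bound follow from \cite{W}. The lower bound is Krylov's quantitative strong maximum principle; see \cite{Si}.

\begin{prop}\label{known}
Let $p_0<p<\infty$.

(a) If $B$ is a ball, $m\ge0$ is a constant, and $w\in W^{2,p}(B)$ satisfies $\PP^+(D^2w)+m|Dw|\ge0$ a.e., then $\min_{\ol B}w=\min_{\partial B}w$.

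(b) For $0\le h\in L^p(B_1)$, there is $0\le w\in W^{2,p}(B_1)$ such that $\PP^-(D^2w)=h$ a.e.\ and $\|w\|_{W^{2,p}(B_1)}\le C\|h\|_{L^p(B_1)}$.

(c) For measurable $A\subset B_1$, the problem $\PP^+(D^2w)=\mathbf 1_A$ in $B_2$, $w=0$ on $\partial B_2$, has a solution belonging to $W^{2,m}(B_2)$ for all $m<\infty$. It satisfies $\|w\|_{C^1(\ol B_2)}\le C_0$ and $\inf_{B_1}w\ge C_0^{-1}|A|^{1/\e_0}$, where $C_0,\e_0>0$ depend only on $n,\lambda,\Lambda$.
\end{prop}

In (b), $w$ is the restriction of the solution in $B_2$ with zero boundary values, $h$ being extended by zero. The first order term is handled by the iterated comparison functions of \cite{KS1}.

\begin{lem}\label{barrier}
Assume \eqref{Apq}. There are $\delta_0,C>0$, depending only on $n,\lambda,\Lambda,p,q$, with the following properties for every ball $B=B_r(y)$ such that $[\mu]_B\le\delta_0$.

(i) For $h\in L^p(B)$, there is $z\in W^{2,p}(B)$ such that $\LL^-z\ge|h|$ a.e.\ and $0\le z\le Cr^{2-n/p}\|h\|_{L^p(B)}$.

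(ii) There is $\zeta\in W^{2,p}(B)$ such that $\LL^+\zeta\le1$ a.e., $|\zeta|\le Cr^2$, $\zeta(y)>0$, and $\zeta\le0$ on $\partial B$.
\end{lem}

\begin{proof}
We may take $B=B_1$. By \eqref{Apq} and the inequalities of H\"older and Sobolev,
\begin{equation}\label{mult}
\|\mu Dw\|_{L^p(B_1)}\le C\|\mu\|_{L^q(B_1)}\|w\|_{W^{2,p}(B_1)} .
\end{equation}
Use Proposition \ref{known} (b) to solve $\PP^-(D^2z_0)=|h|$ and $\PP^-(D^2z_{j+1})=\mu|Dz_j|$. For small $\delta_0$, we have $\|z_j\|_{W^{2,p}}\le C2^{-j}\|h\|_{L^p}$. Since $\PP^-$ is superadditive, $z:=\sum_jz_j$ satisfies $\PP^-(D^2z)\ge|h|+\mu|Dz|$. This gives (i), because $p>n/2$.

For (ii), let $\zeta_0:=(1-|x|^2)/(2n\Lambda)$, take $z$ from (i) with $h=\mu|D\zeta_0|$, and put $\zeta:=\zeta_0-z$. Then $\LL^+\zeta\le\LL^+\zeta_0-\LL^-z\le1$. As $0\le z\le C\delta_0$, the other properties hold for small $\delta_0$.
\end{proof}

\begin{lem}\label{basic}
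Assume \eqref{Apq} and \eqref{AF}.

(i) If $w\in W^{2,p}_{loc}$ satisfies $F[w]\le f$ a.e., then $w$ is a subsolution of $F[w]=f$.

(ii) A locally uniform limit of continuous subsolutions of $F[u]=f$ is a subsolution.

The corresponding assertions hold for supersolutions.
\end{lem}

\begin{proof}
(i) Suppose that $w-\eta$ has a local maximum at $y$ and that $F[\eta]\ge f+\theta$ a.e.\ near $y$, where $\theta>0$. In a small ball $B$ centred at $y$, the function $v:=\eta-w-\theta\zeta$ satisfies $\LL^+v\ge0$ and $v(y)<\min_{\partial B}v$. By \eqref{mult}, $h_m:=(\mu-m)^+|Dv|$ tends to $0$ in $L^p(B)$ as $m\to\infty$. The corresponding functions $z_m$ of Lemma \ref{barrier} tend to $0$ uniformly, and
$$
\PP^+(D^2(v+z_m))+(\mu\wedge m)|D(v+z_m)|\ge\LL^+v-h_m+\LL^-z_m\ge0 .
$$
For large $m$, this contradicts Proposition \ref{known} (a).

(ii) Let $u_k\to u$. Suppose that $u-\eta$ has a local maximum at $y$ and that $F[\eta]\ge f+2\theta$ a.e.\ near $y$. In a small ball centred at $y$, we have $F[\eta-\theta\zeta]\ge f+\theta$, while $u_k-(\eta-\theta\zeta)$ has an interior maximum for large $k$. This is impossible.

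For supersolutions, replace $F$ by $-F(x,-\xi,-X)$.
\end{proof}

\subsection{Main results}

For $k=1,\dots,n-1$ and $0\le\e<1$, let
$$
P_k(\tau):=(1-\tau)^k\Big(1+\frac{kK}{n-k}\,\tau\Big)^{n-k},\qquad I_k(\e):=\int_0^1P_k'(\tau)\,\tau^{-\e}\,d\tau ,
$$
and define
$$
\e_*=\e_*(n,K):=\sup\{\e\in(0,1)\mid I_k(\e)\le0\text{ for }k=1,\dots,n-1\}.
$$
This number is positive; it is evaluated in Lemma \ref{values}. We denote by $\sigma$ a common nondecreasing modulus of continuity of $\varphi$, $\psi$ and $g$.

\begin{thm}\label{T1}
Assume \eqref{Apq}, \eqref{AF}, \eqref{Adata}, and \eqref{thick} with $s>n-2\e_*$. There are $\alpha\in(0,1)$ and $C>0$ such that every solution $u\in C(\ol\Om)$ of \eqref{eq}, \eqref{BC} satisfies
$$
|u(x)-u(y)|\le Cr^\alpha\Big(\|\varphi\|_{L^\infty}+\|\psi\|_{L^\infty}+\|f\|_{L^p}+\sup_{r\le t\le1}\frac{\sigma(t)}{t^\alpha}\Big)
$$
for $x,y\in\ol\Om$ with $|x-y|<r\le1$. The right hand side tends to $0$ with $r$. If $\varphi,\psi,g$ are H\"older continuous with exponent $\alpha_1$, this is an estimate in $C^{\alpha\wedge\alpha_1}(\ol\Om)$.
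\end{thm}

Here $\alpha$ depends only on $n,\lambda,\Lambda,p,q,s,\Theta_0$. The constant $C$ depends in addition on $R_0$ and on the rate at which $\sup_x[\mu]_{B_r(x)}$ tends to $0$. For $q>n$, this rate is controlled by $\|\mu\|_{L^q}$.

\begin{thm}\label{T2}
Under the hypotheses of Theorem \ref{T1}, problem \eqref{eq}, \eqref{BC} has a solution $u\in C(\ol\Om)$.
\end{thm}

Theorems 2.10 and 2.11 of \cite{KT} are contained in the case $s=n$, $q>n$. The next result limits any further improvement.

\begin{thm}\label{T3}
Suppose that one of the following holds:

(i) $0<s<n-\dfrac{2n}{1+(n-1)K}$;

(ii) $0<s\le n-cK^{1-n}$, where $c>2n(n-1)^n$ and $K$ is larger than a constant depending on $n$ and $c$.

\noindent Let $\mu=f=0$, $\varphi=-1$ and $\psi=2$. Then there are a bounded domain $\Om$ satisfying \eqref{thick} and a locally constant $g:\partial\Om\to\{0,1\}$ such that \eqref{eq}, \eqref{BC} with $F=\PP^+$ has no solution in $C(\ol\Om)$. If $K>1$, they can be chosen so that there are also operators $F_k$ satisfying \eqref{AF} and corresponding solutions $u_k\in C(\ol\Om)$ which are not equi-continuous.
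\end{thm}

Let $s_*$ be the infimum of those $s\in(0,n]$ for which the conclusions of Theorems \ref{T1} and \ref{T2} hold whenever \eqref{thick} and \eqref{Apq}--\eqref{Adata} do. The three theorems and Lemma \ref{values} give the following.

\begin{cor}
We have
$$
n-\frac{2n}{1+(n-1)K}\le s_*\le n-2\e_* .
$$
The two bounds coincide if $n=2$, if $n=3$ and $K\le4$, or if $K=1$. For every $n\ge2$, we have $K^{n-1}(n-s_*)\to2n(n-1)^n$ as $K\to\infty$.
\end{cor}

In particular, the formula which gives $s_*$ in the plane is false for $n\ge3$ and large $K$.

\section{Global equi-continuity estimates}

In Sections 3 and 4, we assume \eqref{Apq}, \eqref{AF} and \eqref{Adata}.

\subsection{Local estimates}

We begin with the usual growth lemma, in a form which covers $q=n$.

\begin{lem}\label{growth}
For $\theta\in(0,1]$, there are $c_\theta\in(0,1)$ and $\delta_\theta\in(0,\delta_0]$ with the following property. Let $[\mu]_{B_2}\le\delta_\theta$, and let $v\ge0$ be a supersolution of $\LL^+v=0$ in $B_2$. If $|\{v\ge t\}\cap B_1|\ge\theta|B_1|$, then $v\ge c_\theta t$ in $B_1$.
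\end{lem}

\begin{proof}
We may take $t=1$. Choose a compact set $A\subset\{v\ge1\}\cap B_1$ with $|A|\ge\theta|B_1|/2$, and let $w$ be as in Proposition \ref{known} (c). Take $z$ from Lemma \ref{barrier} in $B_2$ with $h=\mu|Dw|+\delta_\theta$, so that $0\le z\le C\delta_\theta$. The function $\eta:=(w-z)/C_0$ satisfies $\eta\le1\le v$ on $A$, $\eta\le0$ on $\partial B_2$, and $\LL^+\eta\le-\delta_\theta/C_0$ a.e.\ outside $A$. Thus $v-\eta$ cannot have a negative minimum, and $v\ge\eta$. For small $\delta_\theta$, the lower bound on $w$ finishes the proof.
\end{proof}

Let $\mathcal S$ be the set of all $w\in C(\Om)$ which satisfy $\varphi\le w\le\psi$ and are subsolutions of $F[w]=f$ in $\{w>\varphi\}$. The next lemma applies to every solution of \eqref{eq}. We state it more generally for use in Section 4.

\begin{lem}\label{interior}
Let $u$ be the supremum of a nonempty subfamily of $\mathcal S$. Suppose that $u$ satisfies the supersolution test for $F[u]=f$ at every point where $u<\psi$. If $B:=B_{2r}(y)\subset\Om$ and $[\mu]_B\le\delta_{1/2}$, then
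$$
\osc_{B_r(y)}u\le\Big(1-\frac{c_{1/2}}2\Big)\osc_Bu+\sigma(4r)+Cr^{2-n/p}\|f\|_{L^p}.
$$
\end{lem}

\begin{proof}
Put $\sigma:=\sigma(4r)$, $a:=\sup_B\varphi$, $b:=\inf_B\psi$, $M:=\sup_Bu$ and $m:=\inf_Bu$. Then $a-\sigma\le u\le b+\sigma$ in $B$.

A function touching $u\wedge b$ from below either touches $u$ at a point where $u<\psi$, or touches the constant $b$. By Lemma \ref{basic} (i), $u\wedge b$ is therefore a supersolution of $\LL^+v=-|f|$ in $B$. In the same way, so is $-(w\vee a)$ for each $w$ in the subfamily. With $z$ from Lemma \ref{barrier} for $h=f$, the functions
$$
V:=u\wedge b-m+\sigma+z,\qquad W:=M+\sigma-w\vee a+z
$$
are supersolutions of $\LL^+v=0$. Writing $e:=\sigma+\sup z$, we have
$$
u-m\le V\le u-m+e,\qquad M-u\le W\le M-w+e .
$$
If $u\ge(M+m)/2$ on at least half of $B_r(y)$, then Lemma \ref{growth} for $V$ gives $u\ge m+c_{1/2}(M-m)/2-e$ in $B_r(y)$. Otherwise, the same lemma for $W$ gives $w\le M-c_{1/2}(M-m)/2+e$ there, and we take the supremum over $w$.
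\end{proof}

\subsection{Sets where a supersolution is infinite}

No first order term appears in this subsection. We use the following observation repeatedly.

\medskip
\noindent$(\ast)$ \emph{Suppose that $h\ge0$ to the left of a point $\tau_0$, $h\le0$ to the right of it, and $\int h\le0$. Then $\int h\rho\le0$ for every bounded nondecreasing $\rho\ge0$.}

\medskip
\noindent Indeed, $h\rho\le\rho(\tau_0)h$.

\begin{lem}\label{values}
(i) $\e_*>0$, and $I_k(\e)\le0$ for all $k$ and all $\e\in(0,\e_*)$.

(ii) $\e_*=n/(1+(n-1)K)$ if $n=2$, if $n=3$ and $K\le4$, or if $K=1$.

(iii) $n-2\e_*<(n-1)K-1$ if $K>1$.

(iv) $K^{n-1}\e_*\to n(n-1)^n$ as $K\to\infty$.
\end{lem}

\begin{proof}
We compute
\begin{equation}\label{Pprime}
P_k'(\tau)=k(1-\tau)^{k-1}\Big(1+\frac{kK}{n-k}\tau\Big)^{n-k-1}\Big(K-1-\frac{nK}{n-k}\tau\Big).
\end{equation}
Since $I_k(0)=-1$, assertion (i) follows from continuity and $(\ast)$.

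By $(\ast)$, in order to prove $I_k(\e)\le0$ we may drop the nondecreasing factor in \eqref{Pprime}. The mean of $\tau$ with respect to $\tau^{-\e}(1-\tau)^{k-1}d\tau$ is $(1-\e)/(k+1-\e)$. Hence $I_k(\e)\le0$ provided that
$$
1-\e\ge\frac{k(n-k)(K-1)}{n+k(K-1)} .
$$
For $K>1$, this gives $\e_*>1-n(K-1)/4$, which implies (iii). For $k=n-1$, the dropped factor is $1$, so the condition is also necessary; it reads $\e\le n/(1+(n-1)K)$. This proves (ii) for $n=2$ and for $K=1$. For $n=3$ and $K>1$, it remains to note that
$$
I_1(\e)=\frac{K-1}{1-\e}+\frac{K(K-4)}{2(2-\e)}-\frac{3K^2}{4(3-\e)},\qquad
I_1\Big(\frac3{2K+1}\Big)=\frac{(2K+1)(K-4)}{8(4K-1)} .
$$

Finally, integration by parts gives
\begin{equation}\label{parts}
I_k(\e)=-1+\e\int_0^1(P_k(\tau)-1)\tau^{-1-\e}d\tau .
\end{equation}
As $K\to\infty$, the polynomial $K^{1-n}(P_k(\tau)-1)/\tau$ tends to $0$ if $k\ge2$, and to $(n-1)^{1-n}(1-\tau)\tau^{n-2}$ if $k=1$. Thus $I_k(cK^{1-n})$ tends to $-1$ and to $-1+c/(n(n-1)^n)$, respectively. This proves (iv).
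\end{proof}

Set $\det^+X:=\det X$ if $X\ge O$, and $\det^+X:=0$ otherwise.

\begin{lem}\label{matrix}
If $0<\e<\e_*$ and $\PP^+(X)\ge0$, then
$$
\int_t^\infty\big({\det}^+(I+\tau X)-1\big)\tau^{-1-\e}d\tau\le0\quad\text{for every }t>0 .
$$
\end{lem}

\begin{proof}
This is clear if $X\le O$. Otherwise $X$ has $k$ negative eigenvalues, where $1\le k\le n-1$. By scaling, we may suppose that their mean is $-1$. The mean of the other eigenvalues is then at most $kK/(n-k)$. The arithmetic--geometric mean inequality, applied to each group, gives
$$
{\det}^+(I+\tau X)-1\le h(\tau):=P_k(\tau\wedge1)-1 .
$$
By \eqref{Pprime}, $h$ is first nonnegative and then nonpositive. By \eqref{parts}, $\int_0^\infty h\tau^{-1-\e}d\tau=I_k(\e)/\e\le0$. We apply $(\ast)$ with $\rho=\mathbf 1_{(t,\infty)}$.
\end{proof}

For $u\in C(\R^n)$ and $\tau>0$, let $A_\tau$ be the closed set of those $x$ for which there is $\xi\in\R^n$ with
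$$
u(x')\ge u(x)+\langle\xi,x'-x\rangle-\frac{|x'-x|^2}{2\tau}\quad\text{for all }x'\in\R^n .
$$
These sets decrease as $\tau$ increases.

\begin{prop}\label{contact}
Let $u$ be semiconcave in $\R^n$ with $\PP^+(D^2u)\ge0$ a.e., and let $u=1-b|x|^2/2$ outside $B_1$ for some $b>0$. Then, for $0<\e<\e_*$ and $t>0$,
$$
|B_2\setminus A_t|\le\frac{(nbt)^\e}{1-\e}\,|B_2| .
$$
\end{prop}

\begin{proof}
Let $b\tau<1$ and $|y|<2(1-b\tau)$. The function $u+|\cdot-y|^2/(2\tau)$ attains its minimum at some $x\in A_\tau$, and $y=x+\tau Du(x)$. We have $x\in B_2$, since otherwise $y=(1-b\tau)x$. By semiconcavity, the map $x\mapsto x+\tau Du(x)$ is Lipschitz on $A_\tau$, with differential $I+\tau D^2u\ge O$ almost everywhere there (see \cite{Sav}). The area formula gives
$$
\int_{B_2\cap A_\tau}\det(I+\tau D^2u)\,dx\ge(1-b\tau)^n|B_2| .
$$
Therefore $h(x,\tau):=\mathbf 1_{A_\tau}(x)\det^+(I+\tau D^2u(x))-1$ satisfies, for all $\tau>0$,
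$$
\int_{B_2}h(x,\tau)\,dx\ge-(1\wedge nb\tau)|B_2| .
$$
Since $h\ge-1$, we may integrate in $\tau$ and change the order of integration:
$$
\int_{B_2}\int_t^\infty h(x,\tau)\tau^{-1-\e}d\tau\,dx\ge-\frac{(nb)^\e}{\e(1-\e)}|B_2| .
$$
By Lemma \ref{matrix}, the inner integral is nonpositive for a.e.\ $x$. It equals $-t^{-\e}/\e$ when $x\notin A_t$. The assertion follows.
\end{proof}

\begin{prop}\label{polar}
Let $v:B_1\to[0,\infty]$ be lower semicontinuous and finite on a dense set. Suppose that $v$ satisfies the $C$-viscosity supersolution test for $\PP^+(D^2v)=0$ wherever it is finite. If $E\subset\ol B_{1/2}$ is compact and $v=\infty$ on $E$, then $\HH(E)=0$ for $s>n-2\e_*$.
\end{prop}

\begin{proof}
Choose $\e\in(0,\e_*)$ and $\gamma>0$ with $\gamma':=s-n+(2-\gamma)\e>0$. Fix $e_0,\dots,e_n\in B_{1/2}$ and $c\in(0,1/2)$ such that the convex hull of any points $y_i\in B_c(e_i)$, $0\le i\le n$, contains $B_c$. Put
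$$
r_j:=c^j,\qquad\tau_j:=r_j^{2-\gamma},\qquad B^{j,i}(x):=B_{cr_j}(x+r_je_i)\subset B_{r_j}(x).
$$
Let $J$ be a large integer. There are a finite set $Z\subset B_1$, which meets every ball of radius $cr_J$ contained in $B_1$, and $M>0$ such that $v\le M/4$ on $Z$.

Define $\tilde u:=(v/M)\wedge(1-|x|^2)$ in $B_1$, and $\tilde u:=1-|x|^2$ elsewhere. This is a lower semicontinuous $C$-viscosity supersolution in $\R^n$, and $\tilde u\ge3/4$ on $E$. For small $\delta>0$, consider the inf-convolution
$$
u(x):=\inf_{y\in\R^n}\Big\{\tilde u(y)+\frac{|x-y|^2}{2\delta}\Big\}.
$$
It is semiconcave, satisfies $\PP^+(D^2u)\ge0$ a.e., and equals $1-|x|^2/(1-2\delta)$ outside $B_1$. Moreover, $u\le1/4$ on $Z$. Since $u$ increases to $\tilde u$ as $\delta\to0$ and $E$ is compact, we may suppose that $u>1/2$ on $E$. By Proposition \ref{contact},
\begin{equation}\label{bad}
|B_2\setminus A_{\tau_j}|\le C\tau_j^\e ,
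\end{equation}
where $C$ is independent of $J$.

Let $E_j$ be the set of $x\in E$ for which one of the balls $B^{j,i}(x)$ does not meet $A_{\tau_j}$. We claim that $E\subset\bigcup_{j>J}E_j$. If $x\in E$ lies in none of these sets, we can choose $y_{j,i}\in B^{j,i}(x)$ for $j\ge J$ so that $y_{J,i}\in Z$, and $y_{j,i}\in A_{\tau_j}$ for $j>J$. Each $y_{j+1,l}$ lies in $B_{cr_j}(x)$, and so is a convex combination of $y_{j,0},\dots,y_{j,n}$. We average the inequality defining $A_{\tau_{j+1}}$ with the same coefficients. The linear term cancels, and we get
$$
\max_lu(y_{j+1,l})\le\max_iu(y_{j,i})+\frac{(2r_j)^2}{2\tau_{j+1}}\le\max_iu(y_{j,i})+Cr_j^\gamma .
$$
Hence $u(x)\le1/4+Cr_J^\gamma<1/2$ for large $J$. This contradiction proves the claim.

Take a maximal $2r_j$-separated subset of $E_j$. The balls of radius $r_j$ about its points are disjoint, and each contains a ball of radius $cr_j$ lying in $B_2\setminus A_{\tau_j}$. By \eqref{bad}, there are at most $Cr_j^{-n}\tau_j^\e$ such points. Consequently $\HH(E)\le C\sum_{j>J}r_j^{\gamma'}$, and we let $J\to\infty$.
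\end{proof}

\subsection{Estimates near the boundary}

We now obtain a growth lemma for thick sets, with the first order term restored. Values of supersolutions on a null set need not survive a passage to the limit, but infima over balls do. We therefore use compactness for one change of scale, and then iterate.

\begin{prop}\label{thickgrowth}
Let $s>n-2\e_*$ and $\Theta>0$. There are $\hat c\in(0,1)$ and $\hat\delta\in(0,\delta_0]$ with the following property. Let $E$ be a closed set such that $0\in E$ and
$$
\HH(E\cap B_\rho(x))\ge\Theta\rho^s\quad\text{for }x\in E\cap B_2,\ 0<\rho\le1 .
$$
If $[\mu]_{B_2}\le\hat\delta$ and $v\ge0$ is a continuous supersolution of $\LL^+v=0$ in $B_2$, then
$$
\inf_{B_1}v\ge\hat c\inf_{E\cap B_2}v .
$$
\end{prop}

\begin{proof}
\underline{Step 1.} We claim that there are $M$ and $\hat\delta$ such that, if $\inf_{B_1}v\le1$, then for some $x\in E\cap B_1$ and $\rho\in(0,1/4]$,
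\begin{equation}\label{onestep}
\inf_{B_\rho(x)}v\le M\quad\text{and}\quad\inf_{B_\rho(x)}v\le\inf_{B_{2\rho}(x)}v+\frac12 .
\end{equation}
Suppose that this fails for $E_k,\mu_k,v_k$, with $M=k$ and $[\mu_k]_{B_2}\to0$.

Along a subsequence, $E_k\cap\ol B_{1/2}$ converges in the Hausdorff distance to a compact set $E_\infty$. An open cover of $E_\infty$ also covers $E_k\cap\ol B_{1/2}$ for large $k$, so $\HH(E_\infty)\ge2^{-s}\Theta$. By the compactness theorem for $\Gamma$-convergence (\cite[Theorem 8.5]{DM}), we may also suppose that $v_k$ $\Gamma$-converges to a lower semicontinuous $v:B_2\to[0,\infty]$. This means that $\liminf v_k(x_k)\ge v(x)$ whenever $x_k\to x$, and that $v_k(x_k)\to v(x)$ for at least one such sequence.

We check the hypotheses of Proposition \ref{polar}. For any ball $B\Subset B_1$, Lemma \ref{growth} shows that $\min_{\ol B}v_k$ stays bounded. Hence $v$ is finite on a dense subset of $B_1$. Next, suppose that $\eta\in C^2$, that $v-\eta$ has a finite strict minimum over a small closed ball $\ol B$ at its centre, and that $\PP^+(D^2\eta)\le-\theta<0$ in $B$. Let $z_k$ be given by Lemma \ref{barrier} for $\mu_k$ and $h=\mu_k|D\eta|$. Then $z_k\to0$ uniformly, so $v_k-(\eta-z_k)$ has an interior minimum for large $k$. This is impossible, because
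$$
\PP^+(D^2(\eta-z_k))+\mu_k|D(\eta-z_k)|\le-\theta .
$$

Proposition \ref{polar} now gives $x\in E_\infty$ with $v(x)<\infty$. Choose $\rho\le1/4$ so that $v\ge v(x)-1/4$ in $\ol B_{3\rho}(x)$, and choose $x_k\in E_k$ converging to $x$. Then
$$
\limsup_{k\to\infty}\inf_{B_\rho(x_k)}v_k\le v(x),\qquad\liminf_{k\to\infty}\inf_{B_{2\rho}(x_k)}v_k\ge v(x)-\frac14 .
$$
Thus \eqref{onestep} holds for $v_k$ when $k$ is large, which is a contradiction.

\underline{Step 2.} By homogeneity, it suffices to show that $\inf_{B_1}v\le1$ implies $\inf_{E\cap B_2}v\le1+2M$. Starting from $x_0=0$ and $r_0=1$, we construct $x_j\in E$ and $r_j>0$ such that
$$
\inf_{B_{r_j}(x_j)}v\le m_j+2^{-j},\qquad\text{where }m_j:=\inf_{B_{2r_j}(x_j)}v .
$$
Given $x_j$ and $r_j$, apply Step 1 to $2^j(v(x_j+r_j\,\cdot)-m_j)$. The hypotheses on $E$ and $\mu$ are preserved by this rescaling. We obtain $x_{j+1}\in E\cap B_{r_j}(x_j)$ and $r_{j+1}\le r_j/4$ with the required property, and $m_{j+1}\le m_j+2^{-j}M$. The points $x_j$ converge to some $x_\infty\in E\cap\ol B_{4/3}$, and $v(x_\infty)=\lim m_j\le1+2M$.
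\end{proof}

Under \eqref{thick}, the set $E=\R^n\setminus\Om$ satisfies $\HH(E\cap B_\rho(x))\ge2^{-s}\Theta_0\rho^s$ for all $x\in E$ and $\rho<R_0$. Indeed, $B_{\rho/2}(x)$ either lies in $E$ or contains a point of $\partial\Om$. We take $\hat c$ and $\hat\delta$ corresponding to $\Theta=2^{-s}\Theta_0$.

\begin{lem}\label{boundary}
Assume \eqref{thick} with $s>n-2\e_*$. Let $y\in\partial\Om$, $r<R_0$, $B:=B_{2r}(y)$ and $[\mu]_B\le\hat\delta$. Suppose that, for a number $\sigma_1\ge0$,
$$
\varphi-\sigma_1\le g(y)\le\psi+\sigma_1\ \text{ in }B\cap\Om,\qquad|g-g(y)|\le\sigma_1\ \text{ on }B\cap\partial\Om .
$$
Then every solution $u\in C(\ol\Om)$ of \eqref{eq}, \eqref{BC} satisfies
$$
\osc_{B_r(y)\cap\ol\Om}u\le(1-\hat c)\osc_{B\cap\ol\Om}u+2\sigma_1+Cr^{2-n/p}\|f\|_{L^p} .
$$
\end{lem}

\begin{proof}
Let $m$ and $M$ be the infimum and supremum of $u$ in $B\cap\ol\Om$. Put $b:=g(y)-\sigma_1$, and take $z$ from Lemma \ref{barrier} with $h=f$. We show that
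\begin{equation}\label{lower}
u\ge m+\hat c\,(g(y)-m)-\sigma_1-\sup z\quad\text{in }B_r(y)\cap\ol\Om .
\end{equation}
This is trivial if $m\ge b$. Otherwise, extend $u\wedge b$ by $b$ to $B\setminus\Om$. The extension $\tilde u$ is continuous. As in Lemma \ref{interior}, $\tilde u-m+z$ is a nonnegative supersolution of $\LL^+v=0$ in $B$. It is at least $b-m$ on $B\setminus\Om$, so Proposition \ref{thickgrowth} gives \eqref{lower}.

Symmetrically, $u\le M-\hat c\,(M-g(y))+\sigma_1+\sup z$ in the same set. Subtracting the two inequalities proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $x\in\ol\Om$, and let $\omega(r)$ be the oscillation of $u$ in $B_r(x)\cap\ol\Om$. Choose $R_1\le R_0$ such that $[\mu]_B\le\hat\delta\wedge\delta_{1/2}$ for all balls of radius $R_1$, and let $8r\le R_1$.

If $B_{2r}(x)\subset\Om$, we apply Lemma \ref{interior}. If not, there is $y\in\partial\Om$ with $B_r(x)\subset B_{3r}(y)$ and $B_{6r}(y)\subset B_{8r}(x)$, and we apply Lemma \ref{boundary}. In both cases, with $\theta:=1-(\hat c\wedge\frac12c_{1/2})$,
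$$
\omega(r)\le\theta\omega(8r)+e(8r),\qquad e(t):=2\sigma(t)+Ct^{2-n/p}\|f\|_{L^p}.
$$
Take $\alpha\in(0,1)$ with $\alpha\le2-n/p$ and $8^\alpha\theta<1$. If $N$ is the largest integer with $8^Nr\le R_1$, then
$$
\omega(r)\le2\theta^N\|u\|_{L^\infty}+\sum_{j=1}^N\theta^{j-1}e(8^jr)\le Cr^\alpha\Big(\|u\|_{L^\infty}+\sup_{r\le t\le1}\frac{e(t)}{t^\alpha}\Big).
$$
Since $\varphi\le u\le\psi$, this is the desired estimate. For $r>R_1/8$, the estimate is trivial.
\end{proof}

\section{Existence results}

We first disregard the boundary condition and use Perron's method (cf.\ \cite{Ko}). No comparison principle is available, so the continuity of the envelope will come from Lemma \ref{interior}.

\begin{prop}\label{perron}
In any bounded domain $\Om$, the function $u:=\sup\{w\mid w\in\mathcal S\}$ belongs to $C(\Om)$ and solves \eqref{eq}.
\end{prop}

\begin{proof}
The family $\mathcal S$ contains $\varphi$ and is closed under finite maxima. Thus $u$ is lower semicontinuous and $\varphi\le u\le\psi$.

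Suppose that $\eta\in W^{2,p}_{loc}$ touches $u$ from below at a point $y$ with $u(y)<\psi(y)$, and that $F[\eta]\le f-\theta$ a.e.\ near $y$ for some $\theta>0$. In a small ball $B$ centred at $y$, set
$$
\tilde\eta:=\eta+\theta\zeta-\frac\theta2\zeta(y),
$$
with $\zeta$ from Lemma \ref{barrier}. Then $F[\tilde\eta]\le f$ a.e., $\tilde\eta<\psi$ in $\ol B$, $\tilde\eta<u$ on $\partial B$, and $\tilde\eta(y)>u(y)$. By compactness, some $w\in\mathcal S$ exceeds $\tilde\eta$ on $\partial B$. By Lemma \ref{basic} (i), the function equal to $w\vee\tilde\eta$ in $B$ and to $w$ elsewhere belongs to $\mathcal S$. It exceeds $u$ at $y$, which is impossible.

Hence $u$ satisfies the supersolution test wherever $u<\psi$. Letting $r\to0$ in Lemma \ref{interior}, we see that $u$ is continuous. By Dini's argument, $u$ is then a locally uniform limit of elements of $\mathcal S$. Lemma \ref{basic} (ii) shows that it is a subsolution in $\{u>\varphi\}$.
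\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Extend $g$ to $G\in C(\ol\Om)$ with $\varphi\le G\le\psi$. With $d:=\dist(\cdot,\partial\Om)$, put
$$
\varphi_k:=\varphi\vee(G-kd),\qquad\psi_k:=\psi\wedge(G+kd).
$$
Proposition \ref{perron} gives a solution $u_k$ for these obstacles. Since $\varphi_k=\psi_k=g$ on $\partial\Om$, we have $u_k\in C(\ol\Om)$, and $u_k$ satisfies \eqref{BC}.

Because $\varphi_k\le G\le\psi_k$, Lemma \ref{boundary} applies to every $u_k$ with $\sigma_1=\osc_{B\cap\ol\Om}G$. The bounded sequence $\{u_k\}$ is therefore equi-continuous at each boundary point. On any compact subset of $\Om$, we have $\varphi_k=\varphi$ and $\psi_k=\psi$ for large $k$. Lemma \ref{interior} thus gives equi-continuity at interior points. A subsequence converges uniformly in $\ol\Om$, and by Lemma \ref{basic} (ii) its limit solves \eqref{eq}, \eqref{BC}.
\end{proof}

\section{Optimality of the dimension}

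\subsection{Cantor sets}

Let $Q:=[-1,1]^n$. A \emph{cube of size $r$} is a set $y+rQ$. The \emph{weight} of a family of non-overlapping cubes of sizes $r_i$ is $\sum r_i^n$.

A \emph{refinement} of $X\in S^n$ consists of the following:
\begin{itemize}
\item a function $w\in C^{1,1}(\R^n)$, vanishing outside $Q$, with $\PP^+(X+D^2w)\ge0$ a.e.\ in $Q$;
\item finitely many non-overlapping cubes $Q_i=y_i+r_iQ\subset Q$, on each of which $X+D^2w$ is a constant matrix $X_i$.
\end{itemize}
We say that $Q_i$ \emph{carries} $X_i$. Refinements can be multiplied by positive constants. They can also be composed: if $w_i$ is a refinement of $X_i$, then $w+\sum_ir_i^2w_i((\cdot-y_i)/r_i)$ is a refinement of $X$, and the sizes multiply.

\begin{dfn}
A number $\e>0$ is \emph{attainable} if there is $\gamma<1/2$ such that, for arbitrarily large $T$, the matrix $-I$ has a refinement with
$$
X_i\le-TI,\qquad r_i\ge T^{-\gamma},\qquad\sum_ir_i^n\ge T^{-\e}.
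$$
\end{dfn}

\begin{lem}\label{cantor}
Let $\e$ be attainable and $0<s<n-2\e$. There is a nonempty compact set $E\subset Q$ with empty interior such that $\Om:=B_{2\sqrt n}\setminus E$ is a domain satisfying \eqref{thick}. Moreover, there is $v\in W^{2,\infty}_{loc}(\R^n\setminus E)$ such that
$$
\PP^+(D^2v)\ge0\ \text{ a.e.},\qquad v(x)\to\infty\ \text{ as }\dist(x,E)\to0 .
$$
\end{lem}

\begin{proof}
Take a refinement $w$ as in the definition, with $T$ large. The minimum principle for $w-|x|^2/2$ in $Q$ gives $w\ge-n/2$.

Fix a smooth $\chi\ge0$, supported in $2Q$ and equal to $1$ on $Q$, and fix $c_0>0$ with $c_0D^2\chi\le I$. Choose $A\ge1$ with $c_0A^2\ge1+n/2$, and put $\ell:=AT^{-1/2}$. For large $T$, we have $2\ell\le r_i$. Hence the cubes $Q_i$ together contain $N\ge(4\ell)^{-n}T^{-\e}$ non-overlapping cubes $x_j+2\ell Q$.

Add $c_0A^2\sum_j\chi((\cdot-x_j)/\ell)$ to $w$, and call the result $w$ again. The Hessian of each added term is at most $TI$. Thus we still have $\PP^+(-I+D^2w)\ge0$ and $w\ge-n/2$, and now
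\begin{equation}\label{cell}
w\ge1\quad\text{and}\quad-I+D^2w\le-\ell^{-2}I\quad\text{in each }x_j+\ell Q .
\end{equation}

The maps $S_j(x):=x_j+\ell x$ send $Q$ onto disjoint cubes in its interior. Let $E$ be their invariant set, and let $d:=\log N/\log(1/\ell)$. For large $T$, we have $d>s$. The natural probability measure on $E$ gives mass comparable to $r^d$ to balls of radius $r\le1$ centred on $E$ (see \cite{H}). Hence \eqref{thick} holds with exponent $d$, and so with exponent $s$. The set $\Om$ is an increasing union of connected sets, each obtained by removing finitely many disjoint cubes from the ball. It is therefore a domain.

Define $v_0:=-|x|^2/2$ and
$$
v_{m+1}:=v_m+\sum_{j_1,\dots,j_m}w\circ(S_{j_1}\circ\dots\circ S_{j_m})^{-1},
$$
where the sum is just $w$ when $m=0$. By induction and \eqref{cell}, $D^2v_m\le-\ell^{-2m}I$ in the cubes of generation $m$. Since $\PP^+$ is nonincreasing and positively homogeneous, it follows that $\PP^+(D^2v_{m+1})\ge0$ a.e. Outside $E$, the sequence is locally eventually constant; let $v$ be its limit.

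At a point outside $E$, every added term belonging to a cube which contains the point is at least $1$, except for the last one, which is at least $-n/2$. Therefore $v\ge m-n$ in the cubes of generation $m$. These cubes form a neighbourhood of $E$.
\end{proof}

For $a>0$ and $\rho\in(0,1)$, let $U=U_{a,\rho}\in C^{1,1}_{loc}(\R^n)$ be the radial function which equals $-|x|^2/2$ outside $B_1$ and satisfies $U'(r)=-r\,(r\vee\rho)^{-a-1}$ for $r<1$. Then $D^2U=-\rho^{-a-1}I$ in $B_\rho$, and for $\rho<|x|<1$ the eigenvalues of $D^2U(x)$ are
\begin{equation}\label{radial}
|x|^{-a-1}(a,-1,\dots,-1).
\end{equation}
Thus $\PP^+(D^2U)\ge0$ a.e.\ if $a\le(n-1)K$.

\begin{lem}\label{att1}
If $(n-1)K>1$, then every $\e>n/(1+(n-1)K)$ is attainable.
\end{lem}

\begin{proof}
Take $a=(n-1)K$, $\rho=T^{-1/(a+1)}$ and $w=U+|x|^2/2$, with the single cube $(\rho/\sqrt n)Q$. Any $\gamma\in(1/(a+1),1/2)$ will do.
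\end{proof}

\subsection{Large ellipticity ratios}

In Lemma \ref{att1}, the whole annulus is given up. When $n\ge3$ and $a$ is smaller, most of it can be brought back to negative multiples of $I$ by laminations. Laminations reduce the sizes of the cubes, but for large $K$ the growth in \eqref{radial} outweighs this loss.

\begin{lem}\label{att2}
Let $n\ge3$ and $c>n(n-1)^n$. Then $cK^{1-n}$ is attainable for all large $K$.
\end{lem}

\begin{proof}
In this proof, constants depend only on $n$, and $o(\cdot)$ refers to $K\to\infty$. Put
$$
\kappa:=K^{-1/2},\qquad a:=\frac{K-1}{(n-1)(1+\kappa)},\qquad N:=\lceil K^{2/3}\rceil .
$$
Fix a smooth function $0\le\chi\le1$, supported in $Q$ and equal to $1$ on $Q':=(1-K^{-n-1})Q$, with $\|\chi\|_{C^2}\le CK^{2n+2}$.

\underline{Step 1: one lamination.} Let $T>0$, and let $X=\theta X'+(1-\theta)X''$ with $X'-X''=d\,e\otimes e$ and $|e|=1$. Assume that
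$$
0<d\le2KT,\qquad K^{-2}\le\theta\le1-K^{-2},\qquad\PP^+(X')\ge\lambda T .
$$
We claim that $X$ has a refinement whose cubes have size at least $K^{-C}$ and carry $X'$ or $X''$, with weights at least $(1-K^{-n})\theta$ and $(1-K^{-n})(1-\theta)$, respectively.

Let $\beta\in C^{1,1}(\R)$ be $1$-periodic, with $\beta''=1-\theta$ in $(0,\theta)$, $\beta''=-\theta$ in $(\theta,1)$, and $|\beta|,|\beta'|\le1$. With $m:=K^{2n+5}$, set
$$
w(x):=d\,m^{-2}\chi(x)\beta(m\langle x,e\rangle).
$$
Then $X+D^2w\le X'+CK^{-2}TI$, so that $\PP^+(X+D^2w)\ge0$. In $Q'$, the matrix $X+D^2w$ equals $X'$ and $X''$ on alternating slabs, whose proportions are $\theta+O(1/m)$ and $1-\theta+O(1/m)$. Divide $Q'$ into equal cubes of size comparable to $m^{-2}$, and omit those which meet an interface. The omitted weight is $O(1/m)$. This proves the claim.

\underline{Step 2: return to a multiple of $-I$.} Let $X$ have eigenvalues $T(a,-1,\dots,-1)$. We claim that $X$ has a refinement whose cubes have size at least $e^{-o(K)}$, carry matrices $-T'I$ with $T'\ge T$, and have weight at least
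\begin{equation}\label{loss}
1-(1+o(1))(n-1)a^{2-n}.
\end{equation}

We work in a basis which diagonalises $X$. Suppose that a diagonal matrix has $j$ entries $at$ and $n-j$ entries $-t$, where $1\le j\le n-2$. In one \emph{sweep}, we write its entries, one after another, as averages of $a(1+\kappa)t$ and $-(1+\kappa)t$. We regard the coefficients as probabilities. A negative entry becomes positive with probability $\pi_+$, and a positive entry becomes negative with probability $\pi_-$, where
$$
\pi_+=\frac{\kappa}{(1+\kappa)(a+1)},\qquad\pi_-=a\pi_+\in[\kappa/2,\kappa].
$$
We stop with \emph{failure} as soon as $n-1$ entries are positive. We stop with \emph{success} if all entries are negative at the end of a sweep. Otherwise we begin a new sweep with $(1+\kappa)t$ in place of $t$. We start from $X$ and perform at most $N$ sweeps.

Every matrix $Y$ occurring in a sweep has an entry which is at most $-t$. Hence
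$$
\PP^+(Y)\ge\lambda\big(K-(n-1)a(1+\kappa)\big)t=\lambda t,
$$
and Step 1 realises each splitting. By composition, we obtain a refinement with sizes at least $K^{-CnN}=e^{-o(K)}$. Its successful cubes have weight at least $(1-K^{-n})^{nN}$ times the probability of success. Since $nNK^{-n}=o(a^{2-n})$, it remains to estimate this probability.

Let $j'$ be the number of positive entries after a sweep, with $j'=n-1$ in case of failure. Define
$$
H(j):=\sum_{i=0}^{j-1}\binom{n-1}{i}^{-1}a^i\qquad(0\le j\le n-1).
$$
Then $H(0)=0$ and $H(1)=1$, and $H(j)$ is comparable to $a^{j-1}$ for $j\ge1$. For $1\le j\le n-2$,
$$
(n-j)\pi_+\big(H(j+1)-H(j)\big)=j\pi_-\big(H(j)-H(j-1)\big).
$$
The probability that exactly one sign changes is $(n-j)\pi_+(1+O(\kappa))$ for an upward change, and $j\pi_-(1+O(\kappa))$ for a downward change. By the last identity, these events contribute $O(\kappa^2)H(j)$ to the expectation of $H(j')-H(j)$. The probability of at least two changes, $i$ of them upward, is $O(\kappa^2a^{-i})$, and in that event $H(j')\le Ca^iH(j)$. Therefore
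$$
\mathbb E\,H(j')\le(1+C\kappa^2)H(j).
$$
As $\kappa^2N\to0$, the probability of failure within $N$ sweeps is at most
$$
\frac{(1+C\kappa^2)^N}{H(n-1)}=(1+o(1))(n-1)a^{2-n}.
$$
Moreover, for $a\ge2n$,
$$
\mathbb E\big[j'\mathbf 1_{\{\text{no failure}\}}\big]\le j(1-\pi_-)+n\pi_+\le(1-\kappa/4)j .
$$
Thus the probability of not having stopped after $N$ sweeps is at most $(1-\kappa/4)^N=o(a^{2-n})$. This proves \eqref{loss}.

\underline{Step 3: the radial step.} Let $U=U_{a,1/K}$, and divide $Q$ into equal cubes of size $\ell$ comparable to $K^{-2n-7}$. Omit those which meet $\partial B_1$ or $\ol B_{1/K}$; their weight is $O(K^{-n})$. The cubes outside $B_1$ carry $-I$.

In a remaining cube $y+\ell Q\subset B_1$, put $T:=|y|^{-a-1}$. There $|D^3U|\le CK^3T$, and $\PP^+(D^2U(y))\ge\lambda T$. Let $P$ be the second order Taylor polynomial of $U$ at $y$, and replace $U$ in this cube by
$$
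U+\chi((\cdot-y)/\ell)(P-U).
$$
The new Hessian differs from $D^2U(y)$ by at most $CK^{2n+5}\ell T\le CK^{-2}T$, so the supersolution inequality is preserved. On $y+\ell Q'$, the Hessian equals $D^2U(y)$. In view of \eqref{radial}, we can apply Step 2 on this smaller cube.

Let $\nu:=|B_1|/|Q|$. We have obtained a refinement of $-I$ whose cubes have sizes $r_i\ge e^{-o(K)}$ and carry matrices $-T_iI$ with $T_i\ge1$. The mean of $\log(1/|y|)$ over $B_1$ is $1/n$. Hence
$$
V:=\sum_ir_i^n\ge1-(1+o(1))\nu(n-1)a^{2-n},\qquad
G:=\sum_ir_i^n\log T_i\ge(1-o(1))\frac{\nu a}n .
$$

\underline{Step 4: iteration.} Fix a large $K$, and compose this refinement with itself $m$ times. Put $T:=\exp(mG(1-1/K))$. Apply the law of large numbers to $\log T_i$ with the probabilities $r_i^n/V$; the mean is $G/V\ge G$. For large $m$, the cubes which carry a matrix not exceeding $-TI$ then have weight at least $V^m/2$. Their sizes are at least $e^{-o(K)m}\ge T^{-1/4}$. Consequently, every number larger than $-\log V/(G(1-1/K))$ is attainable. Finally,
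$$
\frac{-\log V}{G(1-1/K)}\le(1+o(1))\,n(n-1)a^{1-n}=(1+o(1))\,n(n-1)^nK^{1-n}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
When $n=2$, case (ii) is contained in case (i). By Lemmas \ref{att1} and \ref{att2}, there is thus in every case an attainable $\e$ with $s<n-2\e$. If $K>1$, we can take $\e<1$, and after increasing $s$ we may suppose that $s>n-2$.

Let $E$, $\Om$ and $v$ be as in Lemma \ref{cantor}. Set $g:=1$ on $E$ and $g:=0$ on $\partial B_{2\sqrt n}$. For a large constant $C$, the function $W:=v+C-|x|^2$ is positive in $\ol\Om\setminus E$, and $\PP^+(D^2W)\ge2n\lambda$ a.e.

Suppose that $u\in C(\ol\Om)$ is a solution with $F=\PP^+$, and let $t>0$. The function $u-tW$ is negative near $\partial\Om$. At a positive interior maximum we would have $u>\varphi$, and the subsolution test would fail. Thus $u\le tW$ for all $t>0$, so $u\le0$ in $\Om$. This contradicts the continuity of $u$ on $E$.

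Now let $K>1$, and define
$$
F_k(x,\xi,X):=\begin{cases}-\lambda\tr X&\text{if }\dist(x,E)<1/k,\\ \PP^+(X)&\text{otherwise.}\end{cases}
$$
The proof of Theorem \ref{T2} uses Lemma \ref{boundary} only in small balls about each boundary point. For $F_k$, this lemma applies near $E$ with ellipticity ratio $1$, since $s>n-2$. It applies near $\partial B_{2\sqrt n}$ with exponent $n$. Hence there is a solution $u_k\in C(\ol\Om)$ for $F_k$.

Put $t_k:=2/\inf\{W(x)\mid x\in\Om,\ \dist(x,E)\le1/k\}$, so that $t_k\to0$. Since $u_k\le2$, a positive maximum of $u_k-t_kW$ could occur only where $\dist(x,E)>1/k$. This is excluded as before. Therefore $u_k\le t_kW$ in $\Om$, whereas $u_k=1$ on $E$. The sequence $\{u_k\}$ is not equi-continuous at any point of $E$.
\end{proof}

\end{document}
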